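\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\title{Bernstein--Reznikov integrals with Pfaffian kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The symplectic triple integral of Clerc, Kobayashi, \O rsted and Pevzner
is extended to any number of points on the sphere in $\R^{2n}$. The three
brackets are replaced by Pfaffians, each with its own exponent. Under a
combinatorial condition the integral is an explicit product of Gamma
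functions. When one of the Pfaffians involves all the points, the
condition is also necessary for such a formula to exist for every $n$.
One special case is a triple integral with $3n$ free exponents.
\end{abstract}

\section{Pfaffian product integral formula}

Equip $\R^{2n}$ with the symplectic form
$[X,Y]=\sum_{p=1}^n(x_{2p-1}y_{2p}-x_{2p}y_{2p-1})$, and let $d\sigma$ be
the rotation invariant probability measure on the unit sphere
$\Sph^{2n-1}$. Let $\F$ be a family of non-empty subsets of
$[N]=\{1,\dots,N\}$, each of even cardinality at most $2n$. We study
\begin{equation}\label{eq:I}
I_{\F,n}(s):=\int_{(\Sph^{2n-1})^N}\prod_{S\in\F}|\Pf_S|^{2s_S}\,
d\sigma(X_1)\cdots d\sigma(X_N),
\end{equation}
where $\Pf_S$ is the Pfaffian of the matrix $([X_i,X_j])_{i,j\in S}$.

Call $\F$ \emph{admissible} if the following holds for any two distinct
members $S,T$: if $l$ is the largest element of their symmetric
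difference, then one of $S\setminus\{l\}$ and $T\setminus\{l\}$ contains
the other. Put $(z)_a=\Gamma(z+a)/\Gamma(z)$ and
\[
\lambda^l_i:=\sum_{|S\cap[l]|\ge i}s_S,\qquad
m_p:=\sum_{|S|\ge2p}s_S,\qquad d_l:=\sum_{S\ni l}s_S .
\]

\begin{theorem}\label{thm:main}
If $\F$ is admissible, then, as meromorphic functions of $s\in\C^\F$,
\begin{equation}\label{eq:main}
I_{\F,n}(s)=\kappa_n(m)\prod_{l=1}^N
\frac{\beta_l(\lambda^l,\lambda^{l-1})}{(n)_{d_l}},
\qquad
\kappa_n(m):=\prod_{1\le p<q\le n}\frac{m_p-m_q+q-p}{q-p}.
\end{equation}
Here, with $h_{ik}=(k-i+1)/2$,
\[
\beta_l(\lambda,\mu):=\prod_{1\le i\le k\le l}
\frac{\Gamma(h_{ik}+\lambda_i-\mu_k)\,\Gamma(h_{ik}+\mu_i-\lambda_{k+1})}
     {\Gamma(h_{ik}+\lambda_i-\lambda_k)\,\Gamma(h_{ik}+\mu_i-\mu_{k+1})}.
\]
\end{theorem}

The exact domain of absolute convergence is given in Proposition
\ref{prop:conv}. For $\F=\{\{2,3\},\{1,3\},\{1,2\}\}$ with exponents
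$a,b,c$, the right-hand side of \eqref{eq:main} reduces to
\begin{equation}\label{eq:CKOP}
\frac{(\frac12)_a(\frac12)_b(\frac12)_c\,(n)_{a+b+c}}
{(n)_{b+c}(n)_{c+a}(n)_{a+b}}.
\end{equation}
Up to the normalization of $d\sigma$, this is the main theorem of Clerc,
Kobayashi, \O rsted and Pevzner \cite[Theorem 1.1]{CKOP}, whose case
$n=1$ is due to Bernstein and Reznikov \cite{BR}. Other admissible
families place \eqref{eq:CKOP} at the start of two series, indexed by
$1\le r\le n$: triple integrals with $3r$ exponents (Theorem
\ref{thm:triple}), and $(2r+1)$-fold integrals symmetric in all the
points (Theorem \ref{thm:odd}).

Our second result is a converse. A \emph{Gamma product} is a function
$Ce^{\ell_0(s)}\prod_j\Gamma(\ell_j(s))^{\pm1}$ with finitely many affine
functions $\ell_j$. Call $\F$ \emph{almost nested} if
$|T\setminus S|\le1$ whenever $S,T\in\F$ and $|T|\le|S|$. Admissible
families are almost nested.

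\begin{theorem}\label{thm:converse}
Suppose that one member of $\F$ contains all the others, or that $\F$ is
almost nested. Then $I_{\F,n}$ is a Gamma product for every
$n\ge\frac12\max_{S\in\F}|S|$ if and only if $\F$ is admissible for some
numbering of the points.
\end{theorem}

In particular, the integrals that contain the Pfaffian of all the points
are completely classified. So are those that contain only brackets, and
there nothing essentially new occurs beyond \eqref{eq:CKOP} (Proposition
\ref{prop:graph}). We do not obtain a classification of all the remaining
families; see Remark \ref{rem:other}.

Earlier extensions of \cite{BR} keep three points and three exponents and
change the group. The conformal group is treated in \cite{D,CKOP,CO}, the
groups of real rank one in \cite{BKZ}, and $Sp(n,\C)$ in \cite{Cl}. For
the single chain of sets $[2]\subset[4]\subset\cdots$, integrals of powers
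of Pfaffians appear as spherical functions on antisymmetric matrices in
the work of Kieburg, Forrester and Ipsen \cite{KFI}.

In \cite{CKOP}, \eqref{eq:CKOP} is computed as the trace of a product of
three operators, a description that \eqref{eq:I} lacks in general. We
show instead that, for integer exponents, the integrand lies in a single
irreducible representation of $GL(N,\C)$. Uniqueness of invariant linear
forms then allows us to replace Pfaffians by minors, and to remove the
points one at a time. No hypergeometric summation is needed.

Theorem \ref{thm:main} is proved in Sections \ref{sec:2} and \ref{sec:3}.
Section \ref{sec:4} contains the two series mentioned above and the
complex case. Theorem \ref{thm:converse} is proved in Section
\ref{sec:5}. Sections \ref{sec:6} and \ref{sec:7} deal with invariant
multilinear forms and with convergence.

Notation: $\N=\{0,1,2,\dots\}$, $GL_l=GL(l,\C)$, and $W+u=W\cup\{u\}$.

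\section{Monomials in Pfaffians and minors}\label{sec:2}

Let $X=(x_{ij})$ be the $2n\times N$ matrix with columns $X_j$. We write
$p_S$ for its minor in the first $|S|$ rows and the columns $S$, with
$p_\emptyset=1$. The group $GL_l$ acts on polynomials in $X$ through the
first $l$ columns, and $GL_N$ acts on polynomials in a skew-symmetric
$N\times N$ matrix $A$. A vector has \emph{type} $\nu$ if it lies in the
isotypic component of the irreducible representation $V_\nu$ of highest
weight $\nu$. Put $\omega_k=(1,\dots,1,0,\dots,0)$, with $k$ ones.

\subsection{Preliminary results on representations of $GL_l$}

We use four classical facts, for which see \cite{GW} and
\cite[Chapter VII]{M}.
\begin{itemize}
\item[(F1)] The polynomials in $A$ form the multiplicity-free sum of those
$V_\nu$ whose Young diagrams have only columns of even length.
\item[(F2)] The products $p_{S_1}\cdots p_{S_r}$, with $S_j\subset[l]$ of
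prescribed cardinalities, span an irreducible $GL_l$-module of highest
weight $\sum_j\omega_{|S_j|}$.
\item[(F3)] The restriction of $V_\lambda$ to $GL_{l-1}$ is the
multiplicity-free sum of the $V_\mu$ with
$\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{l-1}\ge\lambda_l$. The last
diagonal entry acts on $V_\mu$ with degree $|\lambda|-|\mu|$.
\item[(F4)] The $O(l)$-invariant linear forms on an irreducible
$GL_l$-module form a space of dimension at most one.
\end{itemize}
The next lemma is a form of Kostant's Casimir argument for the quadratic
equations of a highest weight orbit.

\begin{lemma}\label{lem:pair}
Let $f_1,\dots,f_r$ be polynomials of types $\nu_1,\dots,\nu_r$. If
$f_if_j$ has type $\nu_i+\nu_j$ for all $i<j$, then $f_1\cdots f_r$ has
type $\nu=\sum_j\nu_j$.
\end{lemma}

\begin{proof}
The Casimir operator $\Omega$ is a sum of products of two derivations, so
\[
\Omega(f_1\cdots f_r)=\sum_{i<j}\Omega(f_if_j)\prod_{k\ne i,j}f_k
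-(r-2)\sum_i\Omega(f_i)\prod_{k\ne i}f_k .
\]
Its eigenvalue $c(\nu)=|\nu+\rho|^2-|\rho|^2$ on $V_\nu$ satisfies
$c(\nu)=\sum_{i<j}c(\nu_i+\nu_j)-(r-2)\sum_ic(\nu_i)$. Hence
$f_1\cdots f_r$ is an eigenvector with eigenvalue $c(\nu)$. On every
constituent of $\bigotimes_jV_{\nu_j}$ other than $V_\nu$ the eigenvalue
is strictly smaller.
\end{proof}

\subsection{Types of the integrands}

\begin{lemma}\label{lem:type}
Let $s\in\N^\F$.

{\upshape 1)} If $\F$ is almost nested, then $\prod_S\Pf(A_S)^{s_S}$ has
$GL_N$-type $\lambda^N$. Here $A_S$ is the principal submatrix indexed by
$S$.

{\upshape 2)} If $\F$ is admissible and $1\le l\le N$, then
$\prod_Sp_{S\cap[l]}^{s_S}$ has $GL_{l-1}$-type $\lambda^{l-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pair} it suffices to treat products of two factors. For
$p\ge q$ we have
\begin{equation}\label{eq:pieri}
V_{\omega_p}\otimes V_{\omega_q}
=\bigoplus_{j\ge0}V_{\omega_{p+j}+\omega_{q-j}},
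\end{equation}
and each weight of the $j$-th summand has at least $p+j$ non-zero
coordinates.

1) Let $|S|=p\ge|T|=q$. The weight of $\Pf(A_S)\Pf(A_T)$ has
$|S\cup T|\le p+1$ non-zero coordinates, so only $j=0,1$ can occur. The
value $j=1$ is excluded by (F1).

2) Intersecting all members with $[l]$ preserves admissibility, so let
$S,T\subset[l]$. The minor $p_S$ has $GL_{l-1}$-type
$\omega_{|S\setminus\{l\}|}$. If $l$ belongs to neither set, apply (F2).
If $l$ belongs to both, then $p_Sp_T$ has $GL_l$-type
$\omega_{|S|}+\omega_{|T|}$ and degree $2$ in $X_l$. By (F3) its
$GL_{l-1}$-type is $\omega_{|S|-1}+\omega_{|T|-1}$. If $l$ belongs to
exactly one set, then $S\setminus\{l\}$ and $T\setminus\{l\}$ are nested,
and counting non-zero coordinates of the weight forces $j=0$ in
\eqref{eq:pieri}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

\subsection{Gaussian integrals}

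A \emph{Gaussian matrix} has independent entries of density
$\pi^{-1/2}e^{-x^2}$. Take $X$ Gaussian, write $\E$ for expectation, and
set
\[
Z(s):=\E\prod_{S\in\F}|\Pf_S|^{2s_S},\qquad
D(s):=\E\prod_{S\in\F}|p_S|^{2s_S}.
\]
Polar coordinates give $Z(s)=I_{\F,n}(s)\prod_l(n)_{d_l}$.

Recall the Bartlett decomposition \cite[Chapter 3]{Mu}. Write a Gaussian
$M\times k$ matrix, $k\le M$, as $G=QR$, where $Q$ has orthonormal columns
and $R$ is upper triangular with positive diagonal. Then $Q$ and the
entries of $R$ are independent, $Q$ is uniformly distributed, $R_{ij}$ is
Gaussian for $i<j$, and $\E R_{ii}^{2u}=(\frac{M-i+1}2)_u$. Suppose that
$f(GR)=f(G)\prod_iR_{ii}^{2\nu_i}$ for all such triangular $R$. Then
\begin{equation}\label{eq:frame}
\E f(G)=\prod_{i=1}^k\Bigl(\frac{M-i+1}2\Bigr)_{\nu_i}\int f(Q)\,dQ .
\end{equation}
When $M=k$ it follows that
\begin{equation}\label{eq:det}
\E\bigl(f(G)|\det G|^{2t}\bigr)=\E f(G)\prod_{i=1}^k(h_{ik}+\nu_i)_t .
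\end{equation}

We prove the next two propositions for $s\in\N^\F$, and pass to complex
$s$ in Section \ref{sec:carlson}.

\subsection{From Pfaffians to minors}

\begin{proposition}\label{prop:ZD}
If $\F$ is almost nested, then $Z(s)=\kappa_n(m)D(s)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:type} and (F1), the polynomials
\[
f=\prod_S\Pf(A_S)^{2s_S},\qquad f_0=\prod_p\Pf(A_{[2p]})^{2(m_p-m_{p+1})}
\]
lie in the same irreducible module $V$. Substitute
\[
A_{ij}=\sum_{p=1}^nt_p\,(x_{2p-1,i}\,x_{2p,j}-x_{2p,i}\,x_{2p-1,j}).
\]
We get two equivariant maps from $V$ to polynomials in $X$: one puts all
$t_p=1$, the other takes the coefficient of $\prod_pt_p^{2m_p}$. In the
lexicographic order with $t_1>t_2>\cdots$, the leading term of $\Pf(A_S)$
is $t_1\cdots t_{|S|/2}\,p_S$. So the second map replaces each Pfaffian
in $f$ and $f_0$ by the corresponding minor. Composed with $\E$, both maps
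are $O(N)$-invariant linear forms on $V$. By (F4), $Z(s)/D(s)$ equals
$K_n(m):=Z_n(m)/D_0(m)$, where
\[
Z_n(m)=\E\prod_{p=1}^n\Pf_{[2p]}^{2(m_p-m_{p+1})},\qquad
D_0(m)=\E\prod_{p=1}^np_{[2p]}^{2(m_p-m_{p+1})}.
\]

We show $K_n=\kappa_n$ by induction, starting from $K_1=1$. Both
$\Pf_{[2n]}$ and $p_{[2n]}$ equal $\det(X_1,\dots,X_{2n})$. By
\eqref{eq:det}, $K_n(m)$ is unchanged when $m_n$ is subtracted from every
$m_p$. The same holds for $\kappa_n$, so assume $m_n=0$.

Now \eqref{eq:frame}, with $\nu=(m_1,m_1,\dots,m_{n-1},m_{n-1})$,
expresses $Z_n(m)$ as an integral over orthonormal $(2n-2)$-frames. A
uniform frame is a uniform frame in a uniformly chosen hyperplane. The
group $U(n)$ preserves the symplectic form and is transitive on
hyperplanes, so we may fix the hyperplane $x_{2n}=0$. On it the form
involves only the first $2n-2$ coordinates. Hence \eqref{eq:frame} with
$M=2n-1$ expresses $Z_{n-1}(m)$ by the same frame integral, and
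\begin{equation}\label{eq:step}
\frac{Z_n(m)}{Z_{n-1}(m)}
=\prod_{i=1}^{2n-2}\frac{(\frac{2n-i+1}2)_{\nu_i}}{(\frac{2n-i}2)_{\nu_i}}
=\prod_{p=1}^{n-1}\frac{(n-p+1)_{m_p}}{(n-p)_{m_p}}
=\frac{\kappa_n(m)}{\kappa_{n-1}(m)}.
\end{equation}
Since $D_0(m)$ is the same for $n$ and $n-1$, the induction is complete.
\end{proof}

\subsection{Removing one point}

\begin{proposition}\label{prop:D}
If $\F$ is admissible, then
$D(s)=\prod_{l=1}^N\beta_l(\lambda^l,\lambda^{l-1})$.
\end{proposition}

\begin{proof}
Put $f_l=\prod_Sp_{S\cap[l]}^{2s_S}$. Fix $l$, and write
$\lambda=\lambda^l$ and $\mu=\lambda^{l-1}$. These partitions interlace.
We must show $\E f_l=\beta_l(\lambda,\mu)\,\E f_{l-1}$. We compare $f_l$
with
\[
g_{\lambda,\mu}:=\prod_{k=1}^{l}p_{[k]}^{2(\mu_k-\lambda_{k+1})}\,
p_{[k-1]+l}^{2(\lambda_k-\mu_k)},
\]
where factors with exponent zero are omitted. The sets occurring here form
an admissible family with the same $\lambda$ and $\mu$. By (F2), (F3) and
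Lemma \ref{lem:type}, $f_l$ and $g_{\lambda,\mu}$ lie in the same
irreducible $GL_{l-1}$-module.

Taking the coefficient of $\prod_kx_{kl}^{2(\lambda_k-\mu_k)}$ commutes
with $GL_{l-1}$. In the lexicographic order with $x_{1l}<x_{2l}<\cdots$,
a minor $p_S$ with $l\in S$ has leading term
$\pm x_{|S|,l}\,p_{S\setminus\{l\}}$. The coefficient map therefore sends
$f_l$ to $f_{l-1}$ and $g_{\lambda,\mu}$ to $g_{\mu,\mu}$. By (F4) for
$O(l-1)$,
\[
\E f_l/\E f_{l-1}=\E g_{\lambda,\mu}/\E g_{\mu,\mu}.
\]
It remains to prove
\begin{equation}\label{eq:B}
\E g_{\lambda,\mu}=\prod_{1\le i\le k\le l}
(h_{ik}+\mu_i-\mu_k)_{\mu_k-\lambda_{k+1}}\,
(h_{ik}+\lambda_i-\lambda_k)_{\lambda_k-\mu_k},
\end{equation}
since the quotient of \eqref{eq:B} by its value at $\lambda=\mu$ is
$\beta_l(\lambda,\mu)$.

We remove the factors of $g_{\lambda,\mu}$ in decreasing order of $k$.
Suppose that only minors of size at most $k$ are left. First remove the
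power of $p_{[k]}$, which is trivial if $k=l$. For this, fix $X_l$ and
apply \eqref{eq:det} to the block with rows and columns $[k]$. The other
factors have weight $\nu_i=\mu_i-\mu_k$. Next remove the power of
$p_{[k-1]+l}$, by applying \eqref{eq:det} to the transpose of the block
with rows $[k]$ and columns $[k-1]+l$. The other factors now have weight
$\nu_i=\lambda_i-\lambda_k$. These two steps produce the factors of index
$k$ in \eqref{eq:B}.
\end{proof}

\begin{remark}
Kernels made of two chains of minors, such as $g_{\lambda,\mu}$, are known
from symmetry breaking for $(GL(l,\R),GL(l-1,\R))$. Ditlevsen and Frahm
\cite[Section 8.4]{DF} evaluate them on spherical vectors, and we claim no
novelty for \eqref{eq:B}. Products of the shape $\beta_l$ are also
familiar from the Pieri rules for zonal and Jack polynomials
\cite[Chapter VI]{M}.
\end{remark}

\subsection{Complex exponents}\label{sec:carlson}

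By Carlson's theorem, a function that is holomorphic on
$\operatorname{Re}z>0$, continuous and of polynomial growth on
$\operatorname{Re}z\ge0$, and zero on $\N$, vanishes identically.

Divide the identities of Propositions \ref{prop:ZD} and \ref{prop:D} by
$\prod_l(n)_{d_l}$, and let all $\operatorname{Re}s_S\ge0$. Then $Z$ and
$D$ become integrals over spheres. They are bounded by $1$, because
$|\Pf_S|\le1$ and $|p_S|\le1$ on unit vectors. The factor $\kappa_n$ is a
polynomial. In $\beta_l(\lambda^l,\lambda^{l-1})/(n)_{d_l}$, each Gamma
argument is a positive constant plus a sum of distinct variables $s_S$.
With $\delta_k=\lambda^l_k-\lambda^{l-1}_k$, the linear parts of the
arguments in the numerator, minus those in the denominator, add up to
\[
\sum_{k=1}^lk(\delta_k-\delta_{k+1})-d_l=0 .
\]
So each variable occurs equally often above and below, and Stirling's
formula gives polynomial growth in it. Carlson's theorem, applied to one
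variable at a time, extends both propositions to
$\operatorname{Re}s_S\ge0$. All these integrals continue meromorphically
\cite{A}, and Theorem \ref{thm:main} follows. \qed

\section{Further integral formulas}\label{sec:4}

\subsection{A triple integral with $3r$ exponents}

Let $1\le r\le n$. Take $x\in\Sph^{2n-1}$ and two orthonormal $r$-frames
$(y_1,\dots,y_r)$ and $(z_1,\dots,z_r)$. Let $P_k$, $P'_k$, $P''_k$ be the
Pfaffians of the list $x,y_1,z_1,\dots,y_k,z_k$ with $x$, $y_k$, $z_k$
omitted, respectively. Given exponents $a_k,b_k,c_k$, put
\[
m_k=\sum_{j\ge k}(a_j+b_j+c_j),\qquad u_k=a_k+m_{k+1},\qquad
d=\sum_j(b_j+c_j).
\]

\begin{theorem}\label{thm:triple}
For the invariant probability measures on the sphere and on frames,
\begin{align*}
&\iiint\prod_{k=1}^r|P_k|^{2a_k}|P'_k|^{2b_k}|P''_k|^{2c_k}\,dx\,dy\,dz\\
&\quad=\frac1{(n)_d}\prod_{k=1}^r
\frac{(\frac12)_{a_k}(\frac12)_{b_k}(\frac12)_{c_k}\,(n-k+1)_{m_k}}
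{(n-\frac{k-1}2)_{m_k-b_k}\,(n-\frac{k-1}2)_{m_k-c_k}}\\
&\qquad\times\prod_{1\le p<q\le r}
\frac{\Gamma(q-p+\frac12+m_p-u_q)\,\Gamma(q-p+\frac12+u_p-m_{q+1})}
{\Gamma(q-p+\frac12+m_p-m_q)\,\Gamma(q-p+\frac12+u_p-u_q)}.
\end{align*}
\end{theorem}

\begin{proof}
In the order $y_1,z_1,\dots,y_r,z_r,x$ the family is admissible. As in
Section \ref{sec:carlson}, we may take the exponents in $\N$. By
\eqref{eq:frame}, the Pochhammer symbols in the denominators account for
the passage to Gaussian vectors.

A rotation of the Gaussian pair $(y_k,z_k)$ rotates $(P'_k,P''_k)$ and
fixes the other Pfaffians. Averaging over it, we may replace $(b_k,c_k)$
by $(0,b_k+c_k)$ at the cost of the factor
$(\frac12)_{b_k}(\frac12)_{c_k}/(\frac12)_{b_k+c_k}$. By Proposition
\ref{prop:ZD}, what remains is $\kappa_n(m)\,\E g_{\lambda,\mu}$ with
$\lambda=(m_1,m_1,m_2,m_2,\dots)$ and $\mu=(m_1,u_1,m_2,u_2,\dots)$.

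Only even $k=2q$ contribute to \eqref{eq:B}. The two values $i=2p-1,2p$
together give the $(p,q)$ factor in the statement, multiplied by
\[
\frac{\Gamma(q-p+1+m_p-m_{q+1})}{\Gamma(q-p+1+m_p-m_q)}.
\]
For $p=q$ the former is $(\frac12)_{a_p}(\frac12)_{b_p+c_p}$. The product
of the latter over $p\le q$ telescopes to
$\kappa_n(m)^{-1}\prod_p(n-p+1)_{m_p}$.
\end{proof}

\subsection{An odd number of points}

\begin{theorem}\label{thm:odd}
Let $N=2r+1$ with $1\le r\le n$, and $t=s_1+\dots+s_N$. Then
\[
\int_{(\Sph^{2n-1})^N}\prod_{i=1}^N|\Pf_{[N]\setminus\{i\}}|^{2s_i}\,d\sigma^N
=\prod_{i=1}^N\frac{(\frac12)_{s_i}}{(n)_{t-s_i}}\,
\prod_{p=1}^r(n-p+1)_t\,\prod_{p=1}^{r-1}\bigl(p+\tfrac12\bigr)_t .
\]
\end{theorem}

\begin{proof}
With alternating signs, the $N$ Pfaffians transform as a vector under
$SO(N)$. For Gaussian $X$ its law is therefore rotation invariant, so
$Z(s)=\E|\Pf_{[2r]}|^{2t}\,\prod_i(\frac12)_{s_i}/(\frac12)_t$. The
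previous proof, with $a_r=t$ and all other exponents zero, gives
$\E|\Pf_{[2r]}|^{2t}=\prod_{p=1}^r(n-p+1)_t(p-\frac12)_t$.
\end{proof}

\subsection{The complex symplectic form}

\begin{theorem}
Extend the symplectic form bilinearly to $\C^{2n}$, and integrate over the
unit sphere of $\C^{2n}$ in \eqref{eq:I}. Then Theorem \ref{thm:main}
holds with $h_{ik}=k-i+1$, with $(2n)_{d_l}$ in place of $(n)_{d_l}$, and
with
\[
\kappa_n(m)=\prod_{1\le p<q\le n}
\frac{(2q-2p+2)_{m_p-m_q}}{(2q-2p)_{m_p-m_q}}.
\]
\end{theorem}

\begin{proof}
Three changes are needed in Section \ref{sec:3}. First, use complex
Gaussians of density $\pi^{-1}e^{-|z|^2}$, for which
$\E R_{ii}^{2u}=(M-i+1)_u$. This doubles the constants in
\eqref{eq:frame}, \eqref{eq:det}, \eqref{eq:step} and \eqref{eq:B}.
Second, in the two comparisons take monomials with exponents $s_S$ instead
of $2s_S$, and use the Hermitian forms $\E|\cdot|^2$ instead of the linear
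forms $\E$. They are invariant under the unitary group, so Schur's lemma
replaces (F4). Third, replace $U(n)$ by the compact symplectic group,
which is transitive on complex hyperplanes.
\end{proof}

For three points we get, for every $n$,
\[
\frac{(1)_a(1)_b(1)_c\,(2n)_{a+b+c}}{(2n)_{b+c}(2n)_{c+a}(2n)_{a+b}}.
\]
The kernel here differs from that of \cite{Cl}, which uses the real part
of the form.

\section{Proof of Theorem \ref{thm:converse}}\label{sec:5}

Sufficiency is Theorem \ref{thm:main}. For necessity we use only one
property of a Gamma product: its zeros and poles form a countable union of
hyperplanes. This property passes from $I_{\F,n}$ to $Z$, and by
Proposition \ref{prop:ZD} to $D$ when $\F$ is almost nested. It persists
when some exponents are fixed at $0$ or $1$, because the integrals are
holomorphic and non-zero near every real point $s\ge0$. Exponents that are
not mentioned below are set to $0$.

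\subsection{Two forbidden configurations}

\begin{lemma}\label{lem:comb}
Let $\F$ be almost nested and not admissible for any numbering. Then $\F$
contains one of the following, where $u\ne v$ lie outside $W,W',W''$:
\begin{itemize}
\item[\upshape(A)] $W+u$, $W'+v$, $W''+u$, with
$W\subsetneq W'\subsetneq W''$;
\item[\upshape(B)] $W+u$, $W+v$, $W'+u$, $W'+v$, with $W\subsetneq W'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that neither occurs. Write $u\prec v$ if there are $S,T\in\F$ with
$|S|>|T|$, $u\in S\setminus T$ and $v\in T\setminus S$. In that case
$T\setminus S=\{v\}$. Nested pairs and pairs of equal size satisfy the
admissibility condition for every numbering. The other pairs satisfy it
for any numbering that extends $\prec$. So it suffices to show that
$\prec$ is a strict partial order.

Suppose $u\prec v$ by $(S,T)$ and $v\prec u$ by $(S',T')$. If $W+u$ and
$W'+v$ are members with $u,v\notin W\cup W'$, then $W$ and $W'$ are
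nested. Hence $T,S,S'$ form (A) if $|S|<|S'|$, and $T,T',S'$ form (A) if
$|T|<|T'|$. By symmetry $|S|=|S'|$ and $|T|=|T'|$, which gives (B). Thus
$\prec$ is antisymmetric. In other words, if $v\prec w$, then a member
containing $v$ but not $w$ is at least as large as any member containing
$w$ but not $v$.

Now suppose $u\prec v$ by $(S,T)$ and $v\prec w$ by $(S',T')$. Then
$w\ne u$. Also $w\notin T\setminus S=\{v\}$, and $w\notin S\setminus T$ by
antisymmetry. Two cases remain.

If $w\in S\cap T$, then $|S'|\ge|S|$, so $S\setminus S'=\{w\}$ and
$u\in S'$. The pair $(S',T)$ shows $u\prec w$.

If $w\notin S\cup T$, then $|T|\ge|T'|$, so $T'\setminus T=\{w\}$ and
$u\notin T'$. The pair $(S,T')$ shows $u\prec w$.
\end{proof}

\subsection{A test for zeros off hyperplanes}

Let $G$ be a Gaussian $M\times M$ matrix, and write $G_T$ for the exterior
product of its columns indexed by $T$. Let $\phi$ be $p_{[k]}$ or, for
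even $M$ and $k$, $\Pf_{[k]}$. Let
\[
T=[i]\cup\{k+1,\dots,k+e\},\qquad i\le k,\quad 1\le e\le M-k,
\]
and let $\psi\ne0$ be a non-negative quadratic form on
$\Lambda^{i+e}\R^M$.

Give $O(M)$ the probability measure proportional to $|\phi(Q)|^{2a}dQ$.
It is invariant under $O(k)\times O(M-k)$ on the right. So for
$|T'|=i+e$ the mean of $\psi(Q_{T'})$ depends only on
$h=|T'\setminus[k]|$, and we call it $q_h(a)$. As $a\to+\infty$ the
measure concentrates on the set $|\phi|=1$. For $\phi=p_{[k]}$ this set is
$O(k)\times O(M-k)$. For $\phi=\Pf_{[k]}$ it consists of the $Q$ whose
first $k$ columns span a complex subspace of $\R^M=\C^{M/2}$, and it is
one orbit of $U(M/2)\times O(k)\times O(M-k)$. In both cases the limit is
the invariant measure on the set, so $q_h(\infty)$ exists. Put
\[
g(a,\zeta):=\sum_h\binom{k-i}{e-h}\binom{\zeta}{h}q_h(a).
\]

\begin{lemma}\label{lem:test}
Suppose that the zeros of the meromorphic function
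\[
f(a,c):=\frac{\E\bigl(|\phi(G)|^{2a}|\det G|^{2c}\psi(G_T)\bigr)}
{\E\bigl(|\phi(G)|^{2a}|\det G|^{2c}\bigr)}
\]
lie on countably many lines, and that $g(\infty,\cdot)\not\equiv0$. Then
every root of $g(\infty,\zeta)$ is a root of $\binom{\zeta+k-i}{e}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:f}
f(a,c)=\frac{e!}{2^e}\prod_{j=1}^i\Bigl(\frac{M-j+1}2+a+c\Bigr)\,g(a,\zeta),
\qquad\zeta=M-k+2c .
\end{equation}
Write $G=QR$. Under the weight $|\phi|^{2a}|\det|^{2c}$, the matrix $Q$
and the entries of $R$ remain independent. Expand
$G_T=\sum_{T'}\det(R_{T',T})\,Q_{T'}$. The cross terms in $\psi(G_T)$ have
mean zero, as one sees by changing signs of columns of $Q$. The minor
$\det R_{T',T}$ vanishes unless $[i]\subset T'$. In that case it is
$R_{11}\cdots R_{ii}$ times an $e\times e$ minor in the columns
$k+1,\dots,k+e$. The diagonal entries give the product in \eqref{eq:f}.

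Sum the mean squares of these $e\times e$ minors over all $T'$ with a
given $h$. The result is a polynomial in $\zeta$ independent of $a$, so we
may take $\zeta$ to be a large integer. In the $e$ columns concerned, the
rows $i+1,\dots,k$ are Gaussian, and the rows below them have the law of
the triangular factor of a Gaussian $\zeta\times e$ matrix. The sum is
invariant under orthogonal transformations of the lower rows, so we may
replace them by that Gaussian matrix. There are then
$\binom{k-i}{e-h}\binom\zeta h$ minors, each of mean square $e!/2^e$. This
proves \eqref{eq:f}.

At $a=0$ all the $q_h$ are equal and positive, so $g(0,\zeta)$ is a
multiple of $\binom{\zeta+k-i}e$. Its roots $\rho_1,\dots,\rho_e$ are
simple and continue holomorphically to small $a$. By hypothesis each of
them moves along a line. Hence
\[
g(a,\zeta)=\frac{q_e(a)}{e!}\prod_{j=1}^e(\zeta-\rho_j-\epsilon_ja)
\]
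for small $a$, and so for all $a$. As $a\to+\infty$, the roots with
$\epsilon_j\ne0$ leave every compact set. By Hurwitz's theorem each root
of $g(\infty,\cdot)$ is one of the $\rho_j$.
\end{proof}

\subsection{End of the proof}

Assume that $I_{\F,n}$ is a Gamma product for every $n$. By Lemma
\ref{lem:comb}, the following three steps prove Theorem
\ref{thm:converse}.

\emph{Step 1: if a member $U$ contains all the others, then $\F$ is almost
nested.} Otherwise there are members $S,T$ with $|T|\le|S|=k$ and
$e=|T\setminus S|\ge2$. Put $i=|S\cap T|$, so that $k-i\ge e$. Take
$2n=M=|U|$, so that $\Pf_U$ is a determinant. Give $S,T,U$ the exponents
$a,1,c$. After renumbering, Lemma \ref{lem:test} applies with
$\phi=\Pf_S$ and $\psi(G_T)=\Pf_T^2$.

On the set $|\phi|=1$, the first $k$ columns of $Q$ and the remaining ones
span mutually orthogonal complex subspaces. There $\Pf_{T'}$ vanishes
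identically exactly when $h$ is odd. So $q_h(\infty)=0$ for odd $h$, and
$q_h(\infty)>0$ for even $h$. Thus $g(\infty,\zeta)$ has degree at least
$2$, and $g(\infty,0)=g(\infty,1)>0$. By Lemma \ref{lem:test} and
$k-i\ge e$, all its roots are negative real numbers. This forces
$g(\infty,1)>g(\infty,0)$, a contradiction.

\emph{Step 2: configuration {\upshape(A)} does not occur.} The family is
now almost nested, so we may work with $D$. Give the three sets the
exponents $a,1,c$, and let their sizes be $k<k+e<M$. Let $G$ be the square
block of $X$ with determinant $p_{W''+u}$, its columns ordered as
$W$, $u$, $W'\setminus W$, $W''\setminus W'$. Integration over $X_v$ turns
$p_{W'+v}^2$ into $\frac12\psi(G_{W'})$, where $\psi$ is the squared norm
of the projection onto $\Lambda^{k+e-1}\R^{k+e}$. So Lemma \ref{lem:test}
applies with $\phi=p_{[k]}$ and $i=k-1$. Averaging over
$O(k)\times O(M-k)$ gives $q_h(\infty)=\binom eh/\binom{M-k}h$ for
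$h=e-1,e$. Hence
\[
g(\infty,\zeta)=q_e(\infty)\binom{\zeta}{e-1}
\Bigl(\frac{\zeta+1}e+M-k-e\Bigr).
\]
This has a root smaller than $-1$, whereas $\binom{\zeta+1}e$ has none.

\emph{Step 3: configuration {\upshape(B)} does not occur.} Put $k=|W|+1$
and $k'=|W'|+1$. For $j=u,v$ we have $p_{W+j}=\pm\langle\xi,X_j\rangle$
and $p_{W'+j}=\pm\langle\eta,X_j\rangle$. Here $\xi\in\R^k$ and
$\eta\in\R^{k'}$ are the cross products of the truncated columns indexed
by $W$ and $W'$. Fix the columns indexed by $W$. Their orthogonal
complement in $\R^{k'}$ has dimension at least $2$ and contains $\xi$ and
$\eta$, and the law of $\eta$ in it is rotation invariant. So
$\tau=\cos^2\angle(\xi,\eta)$ is non-constant and independent of
$(|\xi|,|\eta|)$. For a Gaussian vector $Y$,
\[
\E_Y\,|\langle\xi,Y\rangle|^{2a}\langle\eta,Y\rangle^2
=|\xi|^{2a}|\eta|^2\,(\tfrac12)_a\,(\tfrac12+a\tau).
\]
With exponents $a,b,1,1$ on the four sets we obtain
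\[
D=(\tfrac12)_a(\tfrac12)_b\,\E\bigl(|\xi|^{2a+2b}|\eta|^4\bigr)
\Bigl(\tfrac14+\tfrac12(a+b)\,\E\tau+ab\,\E\tau^2\Bigr).
\]
The first three factors are meromorphic functions of $a$, of $b$ and of
$a+b$. Since $\E\tau^2>(\E\tau)^2$, the last factor defines an irreducible
conic. So $D$ vanishes on a curve that is not a line, a contradiction.
\qed

\subsection{Products of brackets}

\begin{proposition}\label{prop:graph}
Fix $n$, and let $\F$ be the set of edges of a graph on $[N]$. Then
$I_{\F,n}$ is a Gamma product if and only if the graph has no cycle of
length at least $4$.
\end{proposition}

\begin{proof}
Since $U(n)$ is transitive on the sphere, the integral is multiplicative
when two graphs are glued along at most one vertex. A graph without long
cycles is built in this way from edges and triangles, to which
\eqref{eq:CKOP} applies.

Conversely, take a cycle of length $r\ge4$ with exponents
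$a,b,1,\dots,1$. The integral is the trace of a product of $r$ operators
with kernels $|[X,Y]|^{2s}$. Normalize them to fix the constants. By
\cite[Theorem 2.1]{CKOP}, such an operator has eigenvalues $s/(n+s)$ and
$-s/(n+s)$ on spherical harmonics of degree $2$, with multiplicities
$n^2-1$ and $n(n+1)$. For $s=1$ it kills all other non-constant harmonics.
The normalized trace is therefore
\[
1+\frac{C\,ab}{(n+a)(n+b)},\qquad C=\frac{n-1+(-1)^rn}{(n+1)^{r-3}}.
\]
As $C\ne0,-1$, it vanishes on an irreducible conic.
\end{proof}

\begin{remark}\label{rem:other}
Gluing along a point shows that some hypothesis is needed in Theorem
\ref{thm:converse}, and it is not the only source of further Gamma
products. Take the sets $\{1,2\}$, $\{1,2,3,4\}$, $\{3,5\}$, $\{4,5\}$
with exponents $a,c,b,b'$. Integration over $X_5$ leaves a function of the
Euclidean Gram matrix of $X_3,X_4$. The Bartlett decomposition of
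$(X_1,\dots,X_4)$ then gives
\[
Z(a,c,b,b')=Z(a,c,0,0)\,Z(0,c,b,b')/Z(0,c,0,0),
\]
and the three terms on the right come from admissible families.
\end{remark}

\section{Relation to representation theory}\label{sec:6}

The kernel in \eqref{eq:I} is $Sp(n,\R)$-invariant, and it is even and
homogeneous of degree $2d_l$ in $X_l$. Integrate it against even functions
$f_l(X_l)$ that are homogeneous of degree $-2n-2d_l$. This defines an
invariant $N$-linear form on the degenerate principal series considered in
\cite[Section 5]{CKOP}, and Theorem \ref{thm:main} computes its value on
the $U(n)$-fixed vectors. Likewise, Theorem \ref{thm:triple} evaluates an
$Sp(n,\R)$-invariant trilinear form on three degenerate principal series
of $GL(2n,\R)$.

In \cite{CKOP} the triple integral is discussed together with the
existence of an open orbit on triples of lines. For $N\ge4$ there is no
open orbit on $N$-tuples of lines, since
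$[X_1,X_2][X_3,X_4]/([X_1,X_3][X_2,X_4])$ is a non-constant invariant. The
product formulas persist because of the multiplicity one statements
(F1)--(F4) for the commuting action of $GL_N$.

\section{Convergence of the integrals}\label{sec:7}

\begin{proposition}\label{prop:conv}
Let $\F$ be admissible. Remove from $\R^\F$ the polar hyperplanes of the
right-hand side of \eqref{eq:main}, and let $\Pi$ be the connected
component containing $0$. Then \eqref{eq:I} converges absolutely if and
only if $\operatorname{Re}s\in\Pi$.
\end{proposition}

\begin{proof}
Let $\Pi'$ be the set of real $s$ for which the integral is finite. By
resolution of singularities \cite{A}, $\Pi'$ is defined by finitely many
strict linear inequalities. It is thus open and convex, and it contains
$0$. The integral is holomorphic for $\operatorname{Re}s\in\Pi'$, so
$\Pi'\subset\Pi$.

Let $s\in\Pi$. The Gamma arguments in \eqref{eq:main} have non-negative
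coefficients, so $s+t(1,\dots,1)\in\Pi$ for all $t\ge0$. As
$|\Pf_S|\le1$, the integral along this line is the Laplace transform of a
positive measure on $[0,\infty)$, and it converges for large $t$. By
Landau's theorem \cite[Chapter II, \S5]{W}, a finite abscissa of
convergence of such a transform is a singular point. There is no singular
point with $t\ge0$, so $s\in\Pi'$.
\end{proof}

The same proof applies to Theorems \ref{thm:triple} and \ref{thm:odd}. In
those formulas no linear form occurs in both the numerator and the
denominator, so no poles cancel. The integral of Theorem \ref{thm:triple}
therefore converges absolutely exactly when, for all $k$ and all $p<q$,
\begin{gather*}
\operatorname{Re}a_k,\ \operatorname{Re}b_k,\ \operatorname{Re}c_k>-\tfrac12,
\qquad\operatorname{Re}m_k>k-n-1,\\
\operatorname{Re}(m_p-u_q),\ \operatorname{Re}(u_p-m_{q+1})>p-q-\tfrac12 .
\end{gather*}
That of Theorem \ref{thm:odd} converges absolutely exactly when all
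$\operatorname{Re}s_i>-\frac12$, $\operatorname{Re}t>r-n-1$, and, if
$r\ge2$, $\operatorname{Re}t>-\frac32$. For $r=1$ both domains agree with
the one found in \cite{CKOP}.

\end{document}
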